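\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\msbar}{\ensuremath{\overline{\rm MS}}}
\begin{document}

\begin{center}
{\large\sf Convergent Analytic Perturbation Theory and its best possible rate}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
{\small We study whether the ghost-free Analytic Perturbation Theory (APT) can
cure the divergence of QCD perturbation series. In its usual form it cannot:
with factorially growing coefficients it diverges at every energy.

Our first result is a rearrangement of the APT series that converges uniformly
over all space-like and time-like momenta. Its $N$-th approximation uses only the
first $N$ Feynman coefficients and has no ghosts. The proof covers exact
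\msbar\ running at one to five loops. It requires only that the Borel transform
satisfy the standard summability condition in some strip around the imaginary axis.

The second result is that the convergence exponent cannot be improved by any
method, linear or not, that uses the same information. For the doubly cut Borel
plane and subexponential growth the error is $\exp[-(\kappa+o(1))\sqrt N\,]$,
with $\kappa$ given in closed form. With one-loop running near the $\tau$ mass,
any method needs asymptotically $5.8$ times more orders to approach the
principal-value sum of a time-like observable than ours needs for the APT sum.

We verify the Borel-plane hypotheses for the Adler function in the
large-$\beta_0$ limit. In full QCD they remain assumptions.}

\section{\sf Preamble}

Perturbative QCD has two well-known defects. Its coupling has ghost
singularities, and its series diverge. The APT \cite{ss,ms} removes the first
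defect by construction. This paper is about the second.

\subsection{Nonpower expansions}

Put $a=\beta_0\bar\alpha_s$, with $\beta_0=(33-2f)/12\pi$. Let a Euclidean
observable have the expansion $\sum_{k\ge1}d_k\,a^k(q^2)$, with real $d_k$.
The APT represents it and its Minkowskian partner by
\begin{equation}\label{apt}
d(q^2)\sim\sum_{k\ge1}d_k\,{\cal A}_k(q^2),\qquad
r(s)\sim\sum_{k\ge1}d_k\,{\mathfrak A}_k(s),
\end{equation}
where $\rho_k(\sigma)=\Im a^k(-\sigma-i0)$ and
\begin{equation}\label{disp}
{\cal A}_k(q^2)=\frac1\pi\int_0^\infty\frac{\rho_k(\sigma)\,d\sigma}{\sigma+q^2},
\qquad
{\mathfrak A}_k(s)=\frac1\pi\int_s^\infty\rho_k(\sigma)\,\frac{d\sigma}{\sigma}.
\end{equation}
We write $L$ for $\ln(q^2/\Lambda^2)$ or $\ln(s/\Lambda^2)$, according to the channel.

Shirkov \cite{sh} examined three terms of (\ref{apt}) for five observables. The
third term contributed at most 4 per cent, against up to 19 per cent in the
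power expansion. He concluded that the APT converges better, and hoped that it
would give a practical way around the asymptotic character of perturbation
theory. Our aim is to replace this three-term observation by theorems on all orders.

\subsection{What is known about higher orders}

If all the $d_k$ are known or modelled, the APT series can be resummed by an
integral. This was done for renormalon chains \cite{bbb,hm} and for model
generating functions with one- and two-loop running \cite{bms}. A corresponding
Borel representation of contour-improved series is given in \cite{hr}. These
works define a sum, but do not give a convergent way to reach it from finitely
many coefficients.

Numerically, truncated analytic series are seen to diverge, while generalized
Pad\'e approximants built on ghost-free couplings are seen to converge
\cite{ck,cv}. The recent account \cite{gen} still describes this convergence as
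numerical. We know of no general proof or rate.

For the ordinary theory, Caprini and Fischer \cite{cf1,cf2,cf3} expanded the
Borel transform in a conformal variable and took the principal value (PV) of
the Laplace integral. Caprini \cite{cap} completed the convergence proof. If the
transform of the Adler function is holomorphic in the doubly cut plane, and its
conformal coefficients grow like $e^{\lambda\sqrt n}$, the series converges for
$\Re[2^{3/4}(1\pm i)a^{-1/2}]>\lambda$. This excludes the infrared region, and
the expansion functions keep the ghost cut \cite{cf3}.

\subsection{Resolving the divergence problem}

On the time-like cut the coupling is complex, and $|\Im(1/a)|$ stays away from
zero at all energies. The APT therefore needs the Borel transform only on the
imaginary axis, where there are no renormalons. Section 2 makes this precise for
multi-loop running. Section 3 derives uniform convergence (Theorem~\ref{conv})
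and a matching lower bound for every summation method (Theorem~\ref{opt}).
Section 4 gives examples and a comparison with the ordinary theory.

Several tools are borrowed. The map of the cut plane and its saddle point come
from \cite{cf1,cf2,cap}. Our expansion for a strip is a relative of the
classical factorial series of Watson and Nevanlinna; see \cite{dr}. Costin and
Dunne \cite{cd} proved the optimality of uniformizing maps for reconstructing
a holomorphic function at a point. Theorem~\ref{opt} is a statement of that kind
for the APT observables.

\section{\sf The APT to all orders}

\subsection{The coupling on and beyond the time-like cut}

Let $\ell=\ln(q^2/\Lambda^2)$ be complex, and take a scheme with a polynomial
beta function,
\[
\frac{da}{d\ell}=-a^2[1+P(a)],\qquad P(a)=\sum_{j=1}^Jp_ja^j,\qquad
p_j=\frac{\beta_j}{\beta_0^{j+1}},\quad p_1\ge0 .
\]
With $x=1/a$ and $p_{J+1}=0$, the exact solution is
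\begin{equation}\label{rg}
\ell=x-p_1\ln x-\int_x^\infty G(x')\,dx',\qquad
G(x)=\frac{\sum_{j=1}^J(p_1p_j-p_{j+1})\,x^{-j-1}}{1+P(1/x)} .
\end{equation}
Another convention for $\Lambda$ only shifts $\ell$ by a real constant. We use
the rotated variables
\[
z=i/a,\qquad t=i\ell ,
\]
and write (\ref{rg}) as $t=T(z)$. The edge $q^2=-\sigma-i0$ of the cut is the
line $\Re t=\pi$. As usual, the coupling on it is obtained by continuation from
the ultraviolet region.

Throughout the paper $\eta>0$ is a number such that
\begin{equation}\label{R}
\delta\equiv\sum_{j=1}^J\frac{|p_j|}{\eta^j}<\frac1{\sqrt2},\qquad
\Delta\equiv\frac1{1-\delta}\sum_{j=1}^J\frac{|p_1p_j-p_{j+1}|}{j\,\eta^j}<\pi-\eta .
\end{equation}
At one loop any $\eta<\pi$ will do. Table 1 follows by inserting the \msbar\
coefficients \cite{beta} in (\ref{R}). Since $\pi-5/2>0.64$, it shows that
$\eta=5/2$ works through five loops for $f=3,\dots,6$.

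\begin{center}
{\sf Table 1: Coefficients $p_j$ and upper bounds on $\delta$, $\Delta$ at $\eta=5/2$}
\smallskip

\begin{tabular}{|c||c|c|c|c||c||c|c|c|c|}\hline
$f$&$p_1$&$p_2$&$p_3$&$p_4$&$\delta$&\multicolumn{4}{c|}{$\Delta$ at 2, 3, 4, 5 loops}\\ \hline\hline
3&0.790&0.883&1.843&2.208&0.64&0.37&0.30&0.54&0.61\\
4&0.739&0.702&1.666&1.451&0.56&0.32&0.18&0.38&0.38\\
5&0.658&0.401&1.397&0.584&0.44&0.24&0.06&0.22&0.20\\
6&0.531&$-0.095$&1.030&0.016&0.30&0.15&0.21&0.36&0.36\\ \hline
\end{tabular}
\end{center}

The ghost singularities at three and four loops were located in \cite{mag}.
Here we need a bound on a whole half-plane of $t$.

\begin{lemma}\label{coupling}
The function $z(t)$ is holomorphic and one-to-one for $\Re t\ge\pi$. There
\[
\Re z>\eta,\qquad |z'(t)-1|\le\delta,\qquad z=t+O(\ln|t|).
\]
\end{lemma}

\begin{proof}
Let $H=\{\Re z>\eta\}$. On $\bar H$ we have $|1/T'-1|=|P|\le\delta$. Thus $T$ is
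holomorphic and $\Re T'>0$, which makes $T$ one-to-one on the convex set
$\bar H$. Also $T=z+O(\ln|z|)$ at infinity. Hence $T(\bar H)$ is closed, while
$T(H)$ is open.

By (\ref{rg}), $\Re T=\Re z+p_1\arg x+\Im\int_x^\infty G$, with $-\pi<\arg x<0$.
Integrating from $x$ vertically downwards bounds the last term by $\Delta$. So
$T(\partial H)$ does not meet the half-plane $U=\{\Re t>\eta+\Delta\}$. The
nonempty set $U\cap T(H)$ is then both open and closed in $U$, and must equal $U$.
By (\ref{R}), $U$ contains $\Re t\ge\pi$. The function $z=T^{-1}$ has the stated properties.
\end{proof}

\subsection{The sum in the Euclidean and Minkowskian domains}

The Borel transform of the series is
\[
B(u)=\sum_{k\ge0}d_{k+1}\frac{u^k}{k!}.
\]
Call $B$ {\it admissible} if it is holomorphic near the imaginary axis and, for
some $\tau<\eta$, it and each of its derivatives are $O(e^{\tau y})$ at $u=iy$,
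$y\to+\infty$. For such $B$ put
\begin{equation}\label{F}
F(z)=\int_0^\infty e^{-zy}B(iy)\,dy,\qquad
\rho(\sigma)=\Re F\Bigl(z\bigl(\pi+i\ln(\sigma/\Lambda^2)\bigr)\Bigr).
\end{equation}
Integration by parts gives, uniformly for $\Re z\ge\eta$,
\begin{equation}\label{as}
iF(z)=\sum_{k=1}^Nd_k\,a^k+O(a^{N+1}).
\end{equation}
Thus $\rho$ is the Borel sum of $\sum d_k\rho_k$. No prescription for passing
the renormalons is involved.

The {\it APT sums} $d(q^2)$ and $r(s)$ are defined by inserting $\rho$ in
(\ref{disp}). The integrals converge by (\ref{as}), since
$\Re(1/z)=O(\ln|t|/|t|^2)$ on the cut. For $B=u^{k-1}/(k-1)!$ they give
${\cal A}_k$ and ${\mathfrak A}_k$. At one loop, if
$B(u)=\int e^{uv}{\cal P}(v)\,dv$, they give $r=\int{\cal P}(v)\,{\mathfrak A}_1[L-v]\,dv$
and the same with ${\cal A}_1$ for $d$. This is the sum used in \cite{bms}.

To treat both channels at once, let $X[B]$ denote $r(s)$ or $d(q^2)$, and put
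\begin{equation}\label{zstar}
z_*=z(\pi+iL)\ \ \mbox{for }r(s),\qquad z_*=z(2\pi+iL)\ \ \mbox{for }d(q^2).
\end{equation}
We also use the norms
\[
\|B\|_\xi=\int_0^\infty e^{-\xi y}\,|B(iy)|\,(1+1/y)\,dy .
\]

\begin{lemma}\label{rep}
Let $B$ be admissible, with $B(0)=0$. Then
\begin{equation}\label{reps}
r(s)=\frac1\pi\Im\int_{z_*}^\infty F(z)T'(z)\,dz,\qquad
d(q^2)=2\Im\sum_{j\ge1}F(z_j),
\end{equation}
where $z_j=z(2\pi j+iL)$ and the integral runs along any ray in $H$. In both channels
\begin{equation}\label{master}
|X[B]|\le2\|B\|_{\Re z_*}\le2\|B\|_\eta .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{as}), $F=O(|z|^{-2})$ in $H$. The first formula follows from the change
of variable $t=T(z)$ and Cauchy's theorem. For the second, write
\[
d(q^2)=\frac1\pi\Im\int_{\pi-i\infty}^{\pi+i\infty}\frac{F(z(t))\,dt}{1-e^{L+it}} .
\]
The kernel has poles at $t=2\pi j+iL$, with residue $i$, and is bounded away
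from them. By Lemma~\ref{coupling} we may close the contour to the right, which
gives the sum.

Now insert (\ref{F}) in (\ref{reps}). On a horizontal ray $|T'|\le1/(1-\delta)$,
so the integral over $z$ gives at most $e^{-y\Re z_*}/[\pi(1-\delta)y]$. In the
sum, $\Re z_{j+1}-\Re z_j\ge2\pi(1-\delta)>1$, so that
$\sum_je^{-y\Re z_j}\le e^{-y\Re z_*}(1+1/y)$. This proves (\ref{master}).
\end{proof}

By (\ref{as}) and (\ref{reps}), the APT sums differ from the first $N$ terms of
(\ref{apt}) by $O(L^{-N})$ as $L\to\infty$, for every $N$. So (\ref{apt}) is their
asymptotic expansion.

\subsection{Divergence of the usual APT series}

\begin{proposition}\label{div}
If $|d_k|^{1/k}\to\infty$, both series (\ref{apt}) diverge at every $s>0$ and
every $q^2>0$.
\end{proposition}

\begin{proof}
Use (\ref{reps}) with $F=-i(i/z)^k$, along the ray $z=vz_*$, $v\ge1$. As $k\to\infty$,
\[
{\mathfrak A}_k=-\frac1{\pi k}\Re\bigl[z_*T'(z_*)(i/z_*)^k(1+o(1))\bigr],\qquad
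{\cal A}_k=-2\Re\sum_j(i/z_j)^k .
\]
Let $b=1/|z_*|$ in the first case and $b=\max_j1/|z_j|$ in the second. The numbers
$i/z_*$ and $i/z_j$ lie in the upper half-plane, and the $z_j$ are distinct.
Hence $kb^{-k}{\mathfrak A}_k$ and $b^{-k}{\cal A}_k$ have the form
$\sum_{l=1}^mC_l\zeta_l^k+o(1)$, with $C_l\ne0$ and distinct $\zeta_l$ of modulus one.

The Vandermonde matrix of the $\zeta_l$ is invertible. So such a sum exceeds a
fixed positive constant in modulus for at least one of any $m$ consecutive large
$k$. The terms of (\ref{apt}) are therefore unbounded.
\end{proof}

The hypothesis holds whenever a single renormalon dominates the large orders.
At one loop, $1/b$ equals $\sqrt{L^2+\pi^2}$ or $\sqrt{L^2+4\pi^2}$. The APT thus
replaces the expansion parameter $1/L$ by a smaller, bounded one. This accounts
for the small terms seen in \cite{sh}, but it only postpones the divergence.

\section{\sf The convergent APT}

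\subsection{New expansion and main theorems}

Let $u_1,u_2>0$, and put $\omega=u_1+u_2$ and $h=\sqrt{u_1u_2}$. For the Adler
function the first renormalons lie at $-u_1=-1$ and $u_2=2$ \cite{ben}. We consider
two domains $\Omega$. Each is the conformal image of the disc $|w|<1$, with
$u(0)=0$, and we expand
\[
B(u)=\sum_{n\ge0}g_nw^n .
\]

\noindent{\bf Case S.} $\Omega$ is the strip $-u_1<\Re u<u_2$, and
\begin{equation}\label{mapS}
e^{i\pi u/\omega}=\frac{1-we^{-i\theta}}{1-we^{i\theta}},\qquad
\theta=\frac{\pi u_1}{\omega}.
\end{equation}
Put $\varphi(z)=\omega z/\pi$ and $\nu_n=\ln n$. We say that $B$ has {\it type}
$\lambda\ge0$ if it is holomorphic in $\Omega$ and
$|B|\le Me^{\pi\lambda|\Im u|/\omega}$ there.
\medskip

\noindent{\bf Case C.} $\Omega$ is the plane cut along $u\le-u_1$ and $u\ge u_2$, and
\begin{equation}\label{mapC}
u=ih\left[\frac1{1-we^{-i\theta}}-\frac1{1-we^{i\theta}}\right],\qquad
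\theta=\arccos\frac{u_2-u_1}{\omega}.
\end{equation}
Put $\varphi(z)=2\sqrt{hz}$ and $\nu_n=\sqrt n$. We say that $B$ has {\it type}
$\lambda\ge0$ if it is holomorphic in $\Omega$ and
$|g_n|\le e^{(\lambda+o(1))\sqrt n}$.
\medskip

In both cases $0<\theta<\pi$, and bounded functions have type 0. Put
$\kappa(z)=\Re\varphi(z)$, that is,
\begin{equation}\label{kappa}
\kappa(z)=\frac\omega\pi\Re z\ \ \ ({\rm S}),\qquad
\kappa(z)=\sqrt{2h\,(|z|+\Re z)}\ \ \ ({\rm C}).
\end{equation}

Case C is the setting of \cite{cf2,cap}. Case S assumes nothing about the
renormalons or about growth outside the strip, which may be arbitrarily narrow.
For $\lambda<\kappa(\eta)$ it is the usual Nevanlinna--Sokal condition \cite{sok}
for Borel summability in the direction required by (\ref{F}).

The new expansion functions are $W_n=X[w^n]$. In other words, they are given by
(\ref{disp}) with the spectral density $\Re I_n(z)$, where $z=i/a(-\sigma-i0)$ and
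\[
I_n(z)=\int_0^\infty e^{-zy}\,w(iy)^n\,dy .
\]
They have no ghosts, and $W_0$ is ${\cal A}_1$ or ${\mathfrak A}_1$. The $N$-th
approximation is
\begin{equation}\label{new}
X_N=\sum_{n=0}^{N-1}g_nW_n .
\end{equation}
It depends only on $d_1,\dots,d_N$, and its asymptotic expansion begins with the
first $N$ terms of (\ref{apt}). For the Adler function in Case C,
$u=8w/(3-2w+3w^2)$ and
\[
g_0=d_1,\quad g_1=\tfrac83d_2,\quad g_2=\tfrac{16}9d_2+\tfrac{32}9d_3,\quad
g_3=-\tfrac{40}{27}d_2+\tfrac{128}{27}d_3+\tfrac{256}{81}d_4 .
\]

\begin{theorem}[Convergence]\label{conv}
In either case, let $B$ have type $\lambda<\kappa(\eta)$. Then $B$ is admissible,
and at every $s>0$ and every $q^2>0$
\begin{equation}\label{upper}
|X[B]-X_N|\le\exp\bigl\{-[\kappa(z_*)-\lambda+o(1)]\,\nu_N\bigr\}.
\end{equation}
With $\kappa(\eta)$ in place of $\kappa(z_*)$, the bound holds uniformly in $s$ and $q^2$.
\end{theorem}

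\begin{theorem}[Optimality]\label{opt}
Fix the case, the channel and the energy. Let $\Phi_N(d_1,\dots,d_N)$,
$N=1,2,\dots$, be arbitrary real functions. There is a holomorphic $B$ with real
Taylor coefficients and $|B|\le1$ in $\Omega$ such that, for infinitely many $N$,
\[
|X[B]-\Phi_N|\ge\exp\bigl\{-[\kappa(z_*)+o(1)]\,\nu_N\bigr\}.
\]
\end{theorem}

So on the class of type 0 the best possible exponent is exactly $\kappa(z_*)$,
and (\ref{new}) attains it.

\subsection{Large-order estimates}

Below, $c$ and $C$ denote positive constants that do not depend on $n$ or $N$.

\begin{lemma}\label{In}
Let $\gamma=0$ in Case S and $\gamma=1/4$ in Case C. As $n\to\infty$,
\begin{equation}\label{Inas}
I_n(z)=A(z)\,n^\gamma e^{in\theta-\nu_n\varphi(z)}(1+o(1)),
\end{equation}
where $A$ is continuous and has no zeros. This holds locally uniformly for
$\Re z>0$ in Case S, and for the continuation of $I_n$ to $|\arg z|<\pi$ in Case C.
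For fixed $\xi>0$,
\begin{equation}\label{norm}
\|w^n\|_\xi\le\exp\{-[\kappa(\xi)+o(1)]\,\nu_n\}.
\end{equation}
\end{lemma}

\begin{proof}
{\it Case S.} Put $E=e^{-\pi y/\omega}$. By (\ref{mapS}),
\[
w(iy)=e^{i\theta}\frac{1-E}{1-Ee^{2i\theta}},\qquad
|w|^{-2}=1+\frac{4E\sin^2\theta}{(1-E)^2},
\]
and therefore
\begin{equation}\label{majS}
|w(iy)|\le e^{-cE}.
\end{equation}
The substitution $E=v/n$ gives
$I_n=(\omega/\pi)\,n^{-\varphi}\int_0^nv^{\varphi-1}w^n\,dv$. Here
$e^{-in\theta}w^n\to\exp[-v(1-e^{2i\theta})]$ and $|w|^n\le e^{-cv}$. Dominated
convergence yields (\ref{Inas}), with
$A=(\omega/\pi)\,\Gamma(\varphi)\,(1-e^{2i\theta})^{-\varphi}$.

{\it Case C.} Inverting (\ref{mapC}) near $w=e^{i\theta}$ gives
\[
\ln w(iy)=i\theta-\frac hy+\frac{\mu}{y^2}+O(y^{-3}),\qquad y\to\infty,\quad\Re y>0,
\]
with a constant $\mu$. Fix $\epsilon>0$ and a closed subsector of $\Re y>0$. For
some $Y$ we have in this sector
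\begin{equation}\label{majC}
|w(iy)|\le e^{-(1-\epsilon)h\Re(1/y)}\quad(|y|\ge Y),\qquad
|w(iy)|\le e^{-c}\quad(|y|\le Y).
\end{equation}
Rotate the path to the ray $y=v\sqrt{hn/z}$, $v>0$. This also continues $I_n$ to
$|\arg z|<\pi$. Put $Z=\sqrt{hnz}$, so that $\Re Z\ge c\sqrt n$, and take $\epsilon=1/10$.

The part $|y|\le Y$ contributes $O(e^{-cn})$. On the rest, the integrand is at most
$\exp[-0.9\,(v+1/v)\Re Z]$ in modulus. So the part outside $1/2\le v\le2$
contributes $O(\sqrt n\,e^{-2.25\Re Z})$. Inside this interval the integrand equals
\[
\exp\left[in\theta-2Z-Z\,\frac{(v-1)^2}{v}+\frac{\mu z}{hv^2}+O(n^{-1/2})\right].
\]
Substitute $v=1+n^{-1/4}v'$. Dominated convergence leaves a Gaussian integral,
and gives (\ref{Inas}) with $A=\sqrt\pi\,h^{1/4}z^{-3/4}e^{\mu z/h}$.

{\it The norm.} On $0\le y\le Y$ we have $|w|\le\min(Cy,e^{-c})$, so this part of
$\|w^n\|_\xi$ is $O(e^{-cn})$. For $y\ge Y$ the factor $1+1/y$ is bounded. In Case S,
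(\ref{majS}) and the substitution above give $O(n^{-\omega\xi/\pi})$. In Case C use
(\ref{majC}) and
$\xi y+(1-\epsilon)hn/y\ge\epsilon\xi y+2(1-\epsilon)\sqrt{h\xi n}$,
with $\epsilon$ arbitrarily small.
\end{proof}

\begin{lemma}\label{Wn}
At a fixed energy, in either channel,
\[
\max(|W_n|,|W_{n+1}|)=\exp\{-[\kappa(z_*)+o(1)]\,\nu_n\}.
\]
\end{lemma}

\begin{proof}
Use (\ref{reps}) with $F=I_n$ and a horizontal ray. Choose $\xi>\Re z_*$ so large
that $\kappa(\xi)>\kappa(z_*)$. As in the proof of (\ref{master}), the part of the
integral or sum with $\Re z\ge\xi$ is at most $2\|w^n\|_\xi$. By (\ref{norm}) it is
negligible. To the remaining part we apply (\ref{Inas}).

In the Minkowskian channel $\Re\varphi'>0$ along the ray, so the endpoint
dominates. The substitution $z=z_*+v/\nu_n$ and dominated convergence give
\[
W_n=\Im\left[\frac{T'(z_*)\,I_n(z_*)}{\pi\,\nu_n\,\varphi'(z_*)}\,(1+o(1))\right].
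\]

In the Euclidean channel, $|\arg\varphi'(z)|<\pi/4$ and
$|\arg z'(t)|\le\arcsin\delta<\pi/4$. Hence $\kappa(z(t))$ increases strictly with
$\Re t$ at fixed $\Im t$. The term $j=1$ dominates, and
\[
W_n=\Im\bigl[2I_n(z_*)(1+o(1))\bigr].
\]

In both channels the ratio of consecutive square brackets tends to $e^{i\theta}$,
which is not real. So at least one of two consecutive brackets has an imaginary
part comparable to its modulus. That modulus is given by (\ref{Inas}).
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{conv}]
Let $B_N=\sum_{n<N}g_nw^n$, $N\ge1$, so that $X_N=X[B_N]$. Fix $\lambda'$ with
$\lambda<\lambda'<\kappa(\eta)$.

{\it Case C.} Put $\psi(y)=-\ln|w(iy)|$, so that $\psi\sim h/y$ at large $y$. Since
$\lambda'\sqrt n-n\psi\le\lambda'^2/4\psi$, we have for every $m$
\[
\sum_n n^m|g_n|\,|w(iy)|^n\le C_m\,e^{\lambda'^2/4\psi(y)} .
\]
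Here $\lambda'^2/4h<\eta$, and the derivatives of $w(iy)$ are bounded. So $B$ is
admissible. By (\ref{master}),
\[
|X[B]-X_N|\le2\sum_{n\ge N}|g_n|\,\|w^n\|_\eta ,
\]
and (\ref{norm}) gives the uniform bound. In particular $X[B]=\sum g_nW_n$.
Applying Lemma~\ref{Wn} to the tail of this series gives (\ref{upper}).

{\it Case S.} Admissibility follows from Cauchy's inequalities in the strip,
because $\pi\lambda/\omega<\eta$. By (\ref{mapS}),
$e^{\pi|\Im u|/\omega}\le2/(1-|w|)$, and so $|B|\le C(1-|w|)^{-\lambda}$. Write
\[
B-B_N=\frac{w^N}{2\pi i}\oint_{|v|=1-\epsilon}\frac{B(u(v))\,dv}{v^N(v-w)},\qquad
\epsilon=\frac12\min\Bigl(\frac1N,\,1-|w|\Bigr).
\]
On this circle $|v|^{-N}\le2$, and $\oint|dv|/|v-w|\le C\ln(1/\epsilon)$. Hence
$|B-B_N|\le C|w|^N\epsilon^{-\lambda'}$. By (\ref{majS}),
$1-|w(iy)|\ge ce^{-\pi y/\omega}$. Therefore
\[
|B(iy)-B_N(iy)|\le C\,|w(iy)|^N\bigl(N^{\lambda'}+e^{\pi\lambda'y/\omega}\bigr).
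\]
For fixed $\xi\ge\eta$, (\ref{norm}) now gives
\[
\|B-B_N\|_\xi\le C\bigl(N^{\lambda'}\|w^N\|_\xi+\|w^N\|_{\xi-\pi\lambda'/\omega}\bigr)
\le N^{\lambda'-\kappa(\xi)+o(1)} .
\]
Use (\ref{master}) with $\xi=\Re z_*$ or $\xi=\eta$, and let $\lambda'\to\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{opt}]
By Lemma~\ref{Wn} we can choose $n_1<n_2<\dots$ such that
\[
|W_{n_j}|=e^{-[\kappa(z_*)+o(1)]\nu_{n_j}},\qquad
|W_{n_{j+1}}|\le\tfrac12|W_{n_j}|,\qquad \nu_{n_j}\ge j^2 .
\]
Take $B=\sum_{j\ge1}\epsilon_j2^{-j}w^{n_j}$, with signs $\epsilon_j=\pm1$. Then
$|B|\le1$, and $X[B]=\sum_j\epsilon_j2^{-j}W_{n_j}$ by Theorem~\ref{conv}.

For $N=n_j$ the numbers $d_1,\dots,d_N$, and hence $\Phi_N$, depend only on
$\epsilon_1,\dots,\epsilon_{j-1}$. So we can choose $\epsilon_j$ inductively to have
\[
\Bigl|\sum_{l\le j}\epsilon_l2^{-l}W_{n_l}-\Phi_{n_j}\Bigr|\ge2^{-j}|W_{n_j}| .
\]
The terms with $l>j$ add up to at most one third of the right-hand side. Thus
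$|X[B]-\Phi_{n_j}|\ge\frac23\,2^{-j}|W_{n_j}|$. Since $j=o(\nu_{n_j})$, this is the claim.
\end{proof}

\subsection{Moments and flavor thresholds}

Uniform convergence in $s$ passes, with the same rate, to any integral of $r(s)$
with an integrable weight. This covers the APT expression for $\tau$ decay and
all polynomial spectral moments, at any value of $\Lambda$. Through the relation
$d(q^2)=q^2\int_0^\infty r(s)(s+q^2)^{-2}ds$, it also gives uniform convergence in
every sector $|\arg q^2|\le\pi-\epsilon$.

In the global APT \cite{sh}, the spectral density between two thresholds is the
one with the corresponding fixed $f$. The global $r(s)$ is then a finite signed
sum of fixed-$f$ functions, taken at $s$ and at the thresholds. If
Theorem~\ref{conv} applies for each $f$, the global expansions converge uniformly too.

\section{\sf Quantitative examples}

\underline{The large-$\beta_0$ Adler function.} Here the running is one-loop and
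no hypothesis is needed. Up to normalization \cite{bro},
\[
B(u)=\frac{32\,e^{Ku}}{3(2-u)}\sum_{k\ge2}\frac{(-1)^kk}{[k^2-(1-u)^2]^2},
\]
with $K=5/3$ in the \msbar\ scheme and $K=0$ in the V scheme. The pole at $u=-1$
is the only singularity in $|u|<2$. By Proposition~\ref{div}, the usual APT series
diverge at every energy.

Let $D$ be the distance from $u$ to the cuts. Then $|k^2-(1-u)^2|\ge kD$, and the
terms with $k>2|1-u|$ are at most $16/9k^3$ in modulus. Hence
\begin{equation}\label{Bbound}
|B|\le C\,(1+|u|)\,(D^{-1}+D^{-3})\,e^{K\Re u}.
\end{equation}
For the map (\ref{mapC}) we have $|u|\le2h/(1-|w|)$, and Koebe's theorem gives
$D\ge\frac14(1-|w|^2)|u'(w)|\ge c(1-|w|)^2$. At each $w$, one of the two fractions
in (\ref{mapC}) is at most $1/\sin\theta$ in modulus. For the other we use
$|\Im(1-v)^{-1}|\le|v|/(1-|v|^2)$. This gives
\[
\Re u\le\frac{h}{2(1-|w|)}+C .
\]
Apply Cauchy's inequality on the circle $1-|w|=\sqrt{Kh/2n}$, or on $1-|w|=1/n$ if
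$K=0$. It shows that $B$ has type $\lambda=\sqrt{2Kh}$ in Case C.

In the \msbar\ scheme $\lambda\simeq2.17$, while $\kappa(\eta)\to2\sqrt{\pi h}\simeq4.22$
as $\eta\to\pi$. So the error of (\ref{new}) is $O(e^{-2\sqrt N})$, uniformly from
zero to infinite energy. In the V scheme it is $O(e^{-4.2\sqrt N})$.

By (\ref{Bbound}), Case S applies as well, with arbitrarily small $\lambda$, in any
strip with $u_1<1$ and $u_2<2$. The strip alone thus gives errors
$O(N^{-3+\epsilon})$ for $r(s)$ and $O(N^{-6+\epsilon})$ for $d(q^2)$.
\medskip

\noindent\underline{Five-loop running.} Take $\eta=5/2$, $u_1=1$ and $u_2=2$. In Case C,
$\kappa(\eta)>3.76$. If the Borel transform of the Adler function has type 0,
as is assumed in \cite{cf3}, the uniform error is $O(e^{-3.76\sqrt N})$. Uniform
convergence persists for every type $\lambda\le3.76$.
\medskip

\noindent\underline{Comparison with the ordinary theory.} Take one-loop running,
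$L>0$, and $B$ of type 0 in Case C. The PV sums are
\[
d^{\rm PV}=\Re\int e^{-uL}B(u)\,du,\qquad
r^{\rm PV}=\Re\int e^{-uL}\,\frac{\sin\pi u}{\pi u}\,B(u)\,du ,
\]
taken along a ray from the origin slightly above the positive axis.

\begin{proposition}\label{pv}
The bound (\ref{upper}) with $\lambda=0$, and Theorem~\ref{opt}, hold for
$X=d^{\rm PV}$ with $z_*=iL$, and for $X=r^{\rm PV}$ with $z_*=-\pi+iL$.
\end{proposition}

\begin{proof}
By (\ref{majC}), the absolute integrals with $B=w^n$ are $O(e^{-c\sqrt n})$. So the
series for $B$ may be integrated term by term. Since
$\sin\pi u/\pi u=(2\pi)^{-1}\int_{-\pi}^\pi e^{ivu}dv$, the expansion functions are
\[
-\Im I_n(iL)\qquad\mbox{and}\qquad-\frac1{2\pi}\Im\int_{-\pi}^{\pi}I_n(v+iL)\,dv .
\]
Formula (\ref{Inas}) applies to both. As $\Re\varphi'>0$ for $|\arg z|<\pi$, the
endpoint $v=-\pi$ dominates the integral. Lemma~\ref{Wn} follows as before, with
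the stated $z_*$. The upper and lower bounds used only that lemma and the
identity $X[B]=\sum g_nW_n$.
\end{proof}

The upper bounds here agree with the estimates of \cite{cap}. The lower bounds
show that no other summation does better on this class. Table 2 collects the
four optimal exponents.

\begin{center}
{\sf Table 2: Optimal exponents in $\exp(-\kappa\sqrt N)$, one loop, $h=\sqrt2$}
\smallskip

\begin{tabular}{|l||c|c|c|}\hline
Sum&$\kappa^2/2h$&$\kappa$ at $L\to0$&$\kappa$ at $L=\pi$\\ \hline\hline
APT, Euclidean&$\sqrt{L^2+4\pi^2}+2\pi$&5.96&6.14\\
PV, Euclidean&$L$&0&2.98\\ \hline
APT, Minkowskian&$\sqrt{L^2+\pi^2}+\pi$&4.22&4.63\\
PV, Minkowskian&$\sqrt{L^2+\pi^2}-\pi$&0&1.92\\ \hline
\end{tabular}
\end{center}

To guarantee a small error $\epsilon$ one needs $N\simeq(\ln\epsilon)^2/\kappa^2$ orders.
The value $L=\pi$ corresponds to the $\tau$ mass for $\Lambda\simeq370$ MeV. There the
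ratio of PV to APT orders is $3+2\sqrt2\simeq5.8$ in the Minkowskian channel and
$2+\sqrt5\simeq4.2$ in the Euclidean one. Both ratios exceed one at every $L>0$ and
become infinite as $L\to0$.

\section{\sf Conclusion}

We have obtained the following answers to the convergence question raised in \cite{sh}.
\medskip

\noindent{\bf 1.} {\sf With factorially growing coefficients, the usual APT series
diverges at every energy.}
\medskip

\noindent{\bf 2.} {\sf If the spectral density is Borel summable in the sense of
Theorem~\ref{conv}, the ghost-free rearrangement (\ref{new}) converges uniformly
in both channels. This holds with exact running through five loops.}
\medskip

\noindent{\bf 3.} {\sf Its exponent, given by (\ref{zstar}) and (\ref{kappa}), is the
best possible for transforms of type 0. At one loop it is strictly larger than
the best possible exponent for the PV sum.}
\medskip

These results have four limitations. First, the Borel-plane hypotheses have not
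been derived in full QCD. Second, optimality refers to the stated classes;
further information, for instance about other sheets of $B$, may allow faster
methods \cite{cd}. Third, the limit is the APT sum. It differs from the PV sum by
power terms \cite{bbb,hr}, so condensates defined with one sum cannot be combined
with the other. Fourth, the rates describe large $N$. They do not say how accurate
(\ref{new}) is with the four Adler coefficients now known, and we draw no
conclusion about the value of $\bar\alpha_s(M_Z^2)$.

\end{document}
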